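# Subdiffusion, a Cubic Spreading Law, and Nonuniversal Transport in the Critical Phase of the Qi-Wu-Zhang Chern Insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** At irrational flux the Qi-Wu-Zhang model has a critical phase, $|m+2|\le\min(t_x,t_y)$, in which simulations show wave packets widening roughly as $t^{0.3}$. We derive rigorous spreading laws in this phase for every flux of bounded type, including the golden mean. The averaged mean-square displacement always grows at least as a power of time. For almost every coupling it grows at most as a power strictly below one, so the motion is subdiffusive. On the phase boundary the third moment grows linearly up to a logarithm, which gives the exact exponent $1/3$. At $m=-2$ the second-moment exponent is exactly $1/2$. The diffusion exponent is therefore neither constant nor continuous within the critical phase. The proofs use duality to identify a single length in the Green function, and they trace subdiffusion to resonant pairs of weak links.

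## I. Introduction

An irrational magnetic flux turns a two-dimensional lattice Hamiltonian into a family of quasiperiodic chains [1]. Between their ballistic and localized regimes, such chains can be critical. A wave packet is then expected to widen as $t^\eta$ with $0<\eta<1$. Most information on $\eta$ comes from simulations, which often give values below the diffusive value $1/2$ [2,3].

Few exponents have been established analytically. Anomalous transport is proved for the Fibonacci chain, whose modulation is discontinuous [4]. For the critical Harper chain, Bellissard, Guarneri, and Schulz-Baldes bounded transport exponents from below by dimensions of the density of states [5]. Li and You recently proved $\eta=1/2$ for that chain, for a full-measure set of fluxes that excludes the golden mean [6]. To our knowledge, power-law subdiffusion has not been proved in any Harper-type model.

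We address this question for the Qi-Wu-Zhang (QWZ) Chern insulator [7]. Let $t_x,t_y>0$ be its hoppings and $M=m+2$ its mass. Lou, Wang, Ji, and Liu [2] identified a persistent critical phase,

$$|M|\le\min(t_x,t_y),\tag{1}$$

from finite-size scaling and a Lyapunov-exponent argument. At golden-mean flux and $m=-1.5$ they fitted $\eta\approx0.3$, both at the transition and beyond it. Let $H_\theta$ be the reduced two-orbital chain at $\theta=k_x$. We study the moments

$$\langle|y|^p\rangle_T=\frac2T\int_0^\infty\!dt\,e^{-2t/T}\,\frac12\,\mathbb E\sum_n|n|^p\,\big\|\langle n|e^{-itH_\theta}|0\rangle\big\|_{\rm HS}^2 .\tag{2}$$

Here $\mathbb E$ is the average over $\theta$, and HS denotes the Hilbert-Schmidt norm. Equation (2) describes an electron released from one site of the plane, averaged over its initial orbital. We assume that the flux $\beta$ is of bounded type, meaning $\inf_{n\ge1}n\,\mathrm{dist}(n\beta,\mathbb Z)>0$. The symbols $\lesssim$ and $\asymp$ allow constants independent of $T$.

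**Theorem.** There are numbers $s,\varepsilon>0$ and a null set $\mathcal N\subset[-1,1]$, all depending only on $\beta$, such that the following bounds hold in region (1) for all large $T$.

(a) For all couplings, $T^s\lesssim\langle y^2\rangle_T\lesssim T\ln T$.

(b) If $M/t_x\notin\mathcal N$ or $M/t_y\notin\mathcal N$, then
$$\langle y^2\rangle_T\lesssim T^{2/(2+\varepsilon)}.$$

(c) If $|M|=\min(t_x,t_y)$, then
$$T\lesssim\langle|y|^3\rangle_T\lesssim T\ln T,\qquad T^{1/2}\lesssim\langle y^2\rangle_T\lesssim T^{2/3}.$$

(d) If $M=0$, then $T\lesssim\langle y^2\rangle_T\lesssim T\ln T$.

Define $\eta=\limsup_{T\to\infty}\ln\langle y^2\rangle_T/(2\ln T)$. Then $0<\eta\le1/(2+\varepsilon)$ for almost every mass, whereas $\eta=1/2$ at $M=0$. At the transition $1/4\le\eta\le1/3$, a window that contains the fitted value of Ref. [2].

Several earlier ideas enter the argument. Zeros of the hopping were used to bound spectral dimensions by Jitomirskaya and Krasovsky [8], and to bound transport from above in Ref. [6]. For the extended Harper model, Becker, Jitomirskaya, and Krasovsky showed that a double zero improves the dimension bound from $1/2$ to $1/3$ [9]. Han, Thouless, Hiramoto, and Kohmoto had found anomalously small bandwidths in that model [10]. The half-line spectral measure at a zero appears in Refs. [6,11], and Eq. (20) below is a rigorous counterpart of Piéchon's scaling argument [12]. Our main additions are the Green-function estimate of Proposition 1 and the two-link mechanism of Proposition 4.

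Section II sets up the model and its dual. Section III identifies the critical length, and Sec. IV estimates how often it is large. Section V proves the theorem, and Sec. VI lists open questions.

## II. The magnetic QWZ chain and its dual

Put $\alpha=2\pi\beta$ and $b(\theta)=M-t_x\cos\theta$. In the Landau gauge [2],

$$(H_\theta\psi)(n)=\big[b(\theta+n\alpha)\sigma_z+t_x\sin(\theta+n\alpha)\sigma_x\big]\psi(n)-T_y\psi(n+1)-T_y^\dagger\psi(n-1),\tag{3}$$

with $T_y=t_y(\sigma_z+i\sigma_y)/2$. In the eigenbasis $|\pm\rangle$ of $\sigma_x$ one has $T_y=t_y|-\rangle\langle+|$.

We label $(n,+)$ and $(n,-)$ as sites $2n$ and $2n+1$, with basis vectors $\delta_k$. Then $H_\theta$ is real and tridiagonal. The bond $(2n,2n+1)$ carries $b(\theta+n\alpha)$, and the next bond carries $-t_y$. In region (1), $b$ vanishes at $\theta=\pm a$, where $a=\arccos(M/t_x)$. The zero is double when $|M|=t_x$. We call $\theta$ regular if no bond vanishes, which excludes only countably many phases.

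The shift $\theta\to\theta+\alpha$ is a translation by two sites, so the spectrum $\Sigma$ does not depend on $\theta$. Bounded type implies that any $N$ consecutive points $\theta+n\alpha$ are $c/N$-separated and $C/N$-dense on the circle. Throughout, $c,C>0$ denote constants depending only on $\beta$, and $C_r$ may also depend on $r$.

We use the duality of Ref. [2] in direct-integral form [13]. The unitary

$$(\mathcal U\psi)(\phi,l)=\frac{1+i\sigma_z}{\sqrt2}\sum_n\int\frac{d\theta}{2\pi}\,e^{-il(\theta+n\alpha)-in\phi}\,\psi(\theta,n)$$

maps multiplication by $e^{i(\theta+n\alpha)}$ to the inverse shift, and maps the shift to multiplication by $e^{i(\phi+l\alpha)}$. Let $\tilde H$ be the chain with $t_x\leftrightarrow t_y$, and let $X$ be the cell position. Then

$$\mathcal U\Big(\int^\oplus H_{\theta+\zeta}\,d\theta\Big)\mathcal U^\dagger=\int^\oplus e^{i\zeta X}\tilde H_\phi\, e^{-i\zeta X}\,d\phi .\tag{4}$$

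Both sides are trigonometric polynomials in $\zeta$, so (4) also holds for complex $\zeta$. The two chains have the same spectrum and the same density of states $\rho$, which we normalize to mass 2.

For $\mathrm{Im}\,z>0$ and regular $\theta$, the resolvent $G=(H_\theta-z)^{-1}$ is a symmetric matrix with $G(k,l)=u_-(k)u_+(l)$ for $k\le l$. Here $u_\pm$ solve $H_\theta u=zu$ and are square summable at $\pm\infty$. In region (1), $\mathbb E\ln|b|=\ln(t_x/2)$. The Thouless formula [14] therefore gives $|u_+(k)|=e^{-(L+o(1))k/2}$ as $k\to\infty$, for almost every $\theta$, with

$$L(z)=\int\ln|z-x|\,d\rho(x)-\ln\frac{t_xt_y}{2}.\tag{5}$$

Thus both chains have the same Lyapunov exponent at every complex energy.

The function $L$ is positive and harmonic off $\Sigma$, and $L(E+ih)$ increases strictly with $h>0$. Suppose $\mathrm{Im}\,z\ge0$ and $E'\in\Sigma$ is nearest to $z$, at distance $d>0$. Harnack's inequality gives

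$$cL(E'+id)\le L(z)\le CL(E'+id).\tag{6}$$

## III. Duality and the critical length

### A. Green-function estimates

Fix $z$ in the upper half-plane and define

$$d=\mathrm{dist}(z,\Sigma),\qquad A_\theta=d\,(H_\theta-z)^{-1},\qquad \xi(z)=\max\{1,1/L(z)\}.$$

Note that $\|A_\theta\|=1$. Let $\chi$ denote projections onto sets of sites. For $k\le l$ put

$$f_\theta(k,l)=\|\chi_{\le k}A_\theta\chi_{\ge l}\|\le1.$$

We write $f_\theta(k,l;z)$ when the energy needs to be shown. This function is continuous in $\theta$ and obeys $f_{\theta+\alpha}(k,l)=f_\theta(k+2,l+2)$. For regular $\theta$ the block has rank one, and

$$f_\theta(k,l)=j_-(k)j_+(l),\qquad j_-(k)=\sqrt d\,\|\chi_{\le k}u_-\|,\quad j_+(l)=\sqrt d\,\|\chi_{\ge l}u_+\|.\tag{7}$$

The sequence $j_+$ decreases and $j_-$ increases. By Eq. (5) and the ergodic theorem,

$$\mathbb E\ln[j_+(k)/j_+(k+2)]=L.\tag{8}$$

**Proposition 1.** The following hold for both chains.

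(i) For real $\theta$, $f_\theta(k,l)\le Ce^{-c(l-k)/\xi}$.

(ii) $A_\theta$ is holomorphic, with norm at most $C$, in the strip $|\mathrm{Im}\,\theta|<c/\xi$.

(iii) Let $L\le1$, $0\le l\le3\xi$, and $r\ge1$. The average $\mathbb E_J$ over any arc $J$ satisfies
$$\mathbb E_J|\ln f_\theta(0,l)|^r\le C_r\big(1+1/(\xi|J|)\big).$$

(iv) $\mathbb E\big(\|A\delta_0\|^2+\|A\delta_1\|^2\big)\ge c/\xi$.

No constant depends on $z$. In particular, (iii) says that the resolvent really is spread over the length $\xi$, however close $z$ is to the spectrum.

### B. Derivation

We first define a length $R$ directly from the resolvent, and then show that it is comparable to $\xi$.

Let $F(n)$ be the supremum of $f_\theta(k,k+n)$ over $\theta$, $k$, and both chains. It tends to zero by the Combes-Thomas bound. Equation (7) and the weighted Hardy inequality of Appendix A give, for regular $\theta$,

$$\Big\|\Big(|A_\theta(k,l)|\,\mathbf 1_{|k-l|\ge n}\Big)_{k,l}\Big\|\le4\sup_kf_\theta(k,k+n).\tag{9}$$

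Taking $n=0$ shows that $\sup_kf_\theta(k,k)\ge1/4$. Let $R\ge1$ be the least integer with $F(R)\le1/200$.

*Step 1: decay on the scale $R$.* Apply Eq. (4) with real $\zeta$, and split the dual resolvent into the parts $|k-l|<R$ and $|k-l|\ge R$. Equation (9) yields

$$\|A_{\theta+\zeta}-A_\theta\|\le4R|\zeta|+8F(R).$$

Call $k$ a *peak* if $f_\theta(k,k)\ge1/10$. Choose a phase and a site $k_0$ with $f(k_0,k_0)\ge1/5$. By the last inequality, $k_0$ remains a peak on an arc $J_0$ of length $1/(40R)$. Every orbit segment of length $CR$ meets $J_0$. Hence, for every $\theta$, consecutive peaks are at most $CR$ sites apart.

At a peak,
$$\frac{j_+(k+R)}{j_+(k)}=\frac{f(k,k+R)}{f(k,k)}\le\frac1{20}.$$
So $j_+(l)/j_+(k)\le Ce^{-c(l-k)/R}$ for all $k\le l$. This proves $L\ge c/R$, and it proves (i) with $R$ in place of $\xi$.

At a peak we also have
$$\sum_{k\le l<k+R}\|A\delta_l\|^2\ge f(k,k)^2-f(k,k+R)^2\ge\frac1{200}.$$
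Thus $\sum_{0\le l<CR}\|A\delta_l\|^2\ge1/200$ for every $\theta$. Averaging gives (iv) with $R$ in place of $\xi$.

*Step 2: analyticity.* Split the dual resolvent $\tilde A$ into bands $nR\le|k-l|<(n+1)R$. By Eq. (9) and Step 1,

$$\|e^{i\zeta X}\tilde Ae^{-i\zeta X}\|\le4\sum_{n\ge0}e^{(n+1)R|\mathrm{Im}\,\zeta|}F(nR)\le C\qquad(|\mathrm{Im}\,\zeta|<c/R).$$

By analytic continuation, this operator is $d$ times the inverse of $e^{i\zeta X}\tilde He^{-i\zeta X}-z$. Equation (4) gives $\|A_{\theta+\zeta}\|\le C$ for almost every $\theta$, and hence for all $\theta$ by continuity. This is (ii) with $R$ in place of $\xi$.

*Step 3: from one phase to all arcs.* Let $cR\le N\le CR$, and suppose $f_{\theta_0}(k,k+2N)\ge c$ for a single pair $\theta_0,k$. By monotonicity, $f_{\theta_0+n\alpha}(0,N)\ge c$ whenever $k\le2n\le k+N$. These phases are $C/R$-dense.

The function $\ln f_\theta(0,N)$ is subharmonic and bounded above in the strip of Step 2. After rescaling $\theta$ by $R$, the second inequality of Appendix A gives

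$$\mathbb E_J|\ln f_\theta(0,N)|^r\le C_r\quad\text{for every arc with }|J|=1/R.\tag{10}$$

*Step 4: comparison of $R$ and $\xi$.* Suppose $R\ge5$. Since $F(R-1)>1/200$, one of the two chains satisfies the hypothesis of Step 3 with $N=2\lfloor(R-1)/4\rfloor$. In that chain, Eqs. (8) and (10) give
$$\tfrac12NL=\mathbb E\ln\frac{f(0,0)}{f(0,N)}\le C.$$
Both chains have the same $L$, so $R\le C/L$. Together with Step 1, this shows $c\xi\le R\le C\xi$ in all cases. Statements (i), (ii), and (iv) follow.

*Step 5: spreading in each chain.* Let $L\le1$ and $N=\lceil3\xi\rceil$, and take either chain. Put $\ell(\theta)=\ln[j_+(k_0)/j_+(k_0+2)]\ge0$. The arcs $J_0+n\alpha$ with $0\le n<N$ overlap at most $C$ times, so

$$\mathbb E_{J_0}\ln\frac{j_+(k_0)}{j_+(k_0+2N)}=\frac1{|J_0|}\sum_{n=0}^{N-1}\int_{J_0+n\alpha}\ell\,d\theta\le CRL\le C.$$

Hence $f_{\theta_0}(k_0,k_0+2N)\ge c$ for some $\theta_0\in J_0$, and Eq. (10) applies. Covering $J$ by arcs of length $1/R$ and using $f(0,l)\ge f(0,N)$ proves (iii). ∎

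### C. Divergence of the critical length

Write $P_{E+ih}(x)=h^2/[(x-E)^2+h^2]$. For $z=E+ih$ with $E\in\Sigma$ we have $d=h$, and (iv) becomes

$$h\,\partial_hL(E+ih)=\int P_z\,d\rho\ge s\min\{1,L(z)\}\tag{11}$$

for some $s=s(\beta)>0$. Integrating toward $h=0$ gives

$$L(E+ih)\lesssim h^s\qquad(E\in\Sigma,\ h\le1),\tag{12}$$

uniformly in $E$. In particular $L$ vanishes on $\Sigma$, and by Eq. (6) it is continuous in the whole plane.

## IV. Weak links

For $E\in\Sigma$ and $\lambda\ge1$, define $h_\lambda(E)$ by $L(E+ih_\lambda)=1/\lambda$. This is the energy resolution at which the critical length reaches $\lambda$. Put

$$z_\lambda(E)=E+ih_\lambda,\qquad I_\lambda(E)=(E-h_\lambda,E+h_\lambda),\qquad\Omega_\lambda=\bigcup_{E\in\Sigma}I_\lambda(E).$$

The bounded sets $\Omega_\lambda$ shrink as $\lambda$ grows, and we now estimate their measure. They depend only on $L$, so either chain may be used. If $|M|=\min(t_x,t_y)$, we use a chain with a double zero and set $\kappa=2$. Otherwise we set $\kappa=1$.

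### A. One weak link

The block $\chi_{\le0}A_\theta\chi_{\ge1}$ contains the factor $b(\theta)$, by the resolvent identity. Proposition 1(ii) and the Schwarz lemma give

$$f_\theta(0,1;z)\le C\big(\xi(z)|\theta-a|\big)^\kappa.\tag{13}$$

The next lemma turns this into a bound on energies. We write $5I$ for the concentric fivefold dilation of $I$.

**Lemma 2.** There is $K_0=K_0(\beta)$ with the following property. Let $\lambda'\ge K_0\lambda$ and $E_0\in\Sigma$, and let $z_0,h_0,I_0$ denote $z_\lambda,h_\lambda,I_\lambda$ at $E_0$. Then $h_{\lambda'}(E)\le h_0$ whenever $I_{\lambda'}(E)$ meets $5I_0$. Moreover, for every arc $J$ of length $1/\lambda'$,

$$|\Omega_{\lambda'}\cap5I_0|\le Ch_0\,\mathbb E_Jf_\theta(0,1;z_0).\tag{14}$$

*Proof.* Suppose the intervals meet and $h'=h_{\lambda'}(E)>h_0$. Then $|E-E_0|\le6h'$, and Harnack's inequality gives $1/\lambda'\ge cL(E_0+ih')\ge c/\lambda$. This is impossible if $K_0$ is large.

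Let $g_-$ and $g_+$ be the end-site Green functions of the half-chains $k\le0$ and $k\ge1$. For regular $\theta$, the functions $w_\pm=|b(\theta)|g_\pm$ map the upper half-plane into itself. Restoring the bond $(0,1)$ gives

$$\mathcal T_\theta(z):=2\,\mathrm{Im}\,z\,\|\chi_{\le0}G\chi_{\ge1}\|=\frac{2\sqrt{\mathrm{Im}\,w_+\,\mathrm{Im}\,w_-}}{|1-w_+w_-|}.\tag{15}$$

When $\mathrm{Re}\,z\in\Sigma$, this equals $2f_\theta(0,1;z)$.

We first construct a harmonic majorant of $\mathcal T_\theta$. The right side of (15) is $1/\cosh(\Delta/2)$, where $\Delta$ is the hyperbolic distance between $w_+$ and $1/\bar w_-$. It is therefore at most 1. It is also unchanged under $w_+\to\gamma(w_+)$, $w_-\to1/\gamma(1/w_-)$, for any Möbius map $\gamma\in SL(2,\mathbb R)$. Choose $\gamma$ so that the new functions satisfy $w_\pm(z_0)=i\tau$ with $0<\tau\le1$. Then $\mathcal T_\theta(z_0)=2\tau/(1+\tau^2)\ge\tau$.

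Let $\omega(w)$ be the harmonic measure of $\mathbb R\setminus[-\frac12,\frac12]$ seen from $w$. It satisfies $\omega\ge1/2$ for $|w|\ge1/2$, and $\omega\ge c\,\mathrm{Im}\,w$ for $|w|\le1/2$. Also $\omega(i\tau)\le2\tau$. If both $|w_\pm|\le1/2$, the denominator in (15) is at least $3/4$. It follows that the positive harmonic function $v_\theta=C[\omega(w_+)+\omega(w_-)]$ obeys
$$\mathcal T_\theta\le v_\theta\ \text{ everywhere},\qquad v_\theta(z_0)\le C\,\mathcal T_\theta(z_0).$$

For a positive harmonic function $v$ on the disc, the nontangential maximal function exceeds $t$ on a set of measure at most $Cv(0)/t$ [15]. Map $z_0$ to the center of the disc, and put $\Gamma(x)=\{E+ih:|E-x|<h\le h_0\}$. We obtain

$$\Big|\Big\{x\in5I_0:\sup_{\Gamma(x)}\mathcal T_\theta>c\Big\}\Big|\le Ch_0\,\mathcal T_\theta(z_0).$$

If $x\in\Omega_{\lambda'}\cap5I_0$, then $\Gamma(x)$ contains some $z_{\lambda'}(E)$. By Proposition 1(iii) and Markov's inequality, $\mathcal T_\theta>c$ at that point for at least half of the phases in $J$. Averaging the last display over $J$ proves (14). ∎

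Center $J$ at $a$ and insert Eq. (13). For all $K\ge1$ this gives the first of the bounds

$$|\Omega_{K\lambda}\cap5I_\lambda(E_0)|\le CK^{-\kappa}h_\lambda(E_0),\qquad|\Omega_{K\lambda}|\le C_*K^{-\kappa}|\Omega_\lambda|,\tag{16}$$

the range $K<K_0$ being trivial. The second bound, with $C_*=C_*(\beta)\ge1$, follows by summing over a *Vitali family* at scale $\lambda$. This is a disjoint family of intervals $I_\lambda(E)$ whose fivefold dilations cover $\Omega_\lambda$.

We also need the fact that no individual energy scales ballistically.

**Lemma 3.** There is $\nu=\nu(\beta)\in(0,1)$ such that $h_{K\lambda}(E)\le CK^{-1-\nu}h_\lambda(E)$ for all $E\in\Sigma$ and $K,\lambda\ge1$.

*Proof.* Put $h=h_\lambda(E)$. By Eq. (16), half of $I_\lambda(E)$ lies outside $\Omega_{C\lambda}$ if $C$ is large. On that half, Eq. (6) gives $L(x)\ge c/\lambda$. The Poisson formula reads

$$\Phi(h):=\frac{L(E+ih)}h=\frac1\pi\int\frac{L(x)\,dx}{(x-E)^2+h^2}.$$

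It shows that $\Phi$ decreases and that $\Phi(h/2)-\Phi(h)\ge c/(\lambda h)=c\,\Phi(h)$. This holds for every $h\le h_1(E)$. Iterating down to $h'=h_{K\lambda}(E)$ gives
$$\frac{h}{Kh'}=\frac{\Phi(h')}{\Phi(h)}\ge\max\{1,c(h/h')^\nu\}.$$
The first entry gives $h/h'\ge K$, and the second then gives the claim. ∎

### B. Two resonant weak links

With $\kappa=1$, Eq. (16) leads only to a diffusive bound. The improvement comes from scales at which the zeros $a$ and $-a$ produce two very weak bonds close together. Call $\lambda$ *$K$-resonant* if

$$\mathrm{dist}(2a-n\alpha,2\pi\mathbb Z)\le\frac1{K\lambda}\quad\text{for some integer }1\le n\le\lambda.$$

Passing both bonds then costs two small factors, except near the energies of states between them. We show that those energies are negligible.

**Proposition 4.** There is $K=K(\beta)>1$ such that every $K$-resonant $\lambda$ satisfies
$$|\Omega_{K\lambda}|\le\frac{|\Omega_\lambda|}{2C_*K}.$$

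*Proof.* Write $K=K_1K_2$, with $K_1,K_2\ge K_0$ to be chosen. Let $J$ be the arc of length $1/(K\lambda)$ centered at $-a$. For $\mathrm{Re}\,z\in\Sigma$ define

$$Q(z)=\mathbb E_J\sum_{l=1}^{2n}\|A_\theta(z)\delta_l\|^2=\int P_z\,d\mu_J.$$

Here $\mu_J$ is the sum of the spectral measures of $\delta_1,\dots,\delta_{2n}$, averaged over $J$. Thus $Q$ counts the states between the two bonds in the energy window of $z$.

*Passing both bonds.* Take a Vitali family at the intermediate scale $K_1\lambda$, with points $z_j=E_j+ih_j$. The block $\chi_{\le0}A_\theta(z_j)\chi_{\ge2n+1}$ contains the factor $b(\theta)b(\theta+n\alpha)$. It therefore has two zeros, counted with multiplicity, within $1/(K\lambda)$ of $-a$. It is bounded by $C$ in a disc of radius $c/(K_1\lambda)$ about $-a$. The Schwarz lemma gives $f_\theta(0,2n+1;z_j)\le CK_2^{-2}$ on $J$. Hence

$$\mathbb E_Jf_\theta(0,1;z_j)\le CK_2^{-2}+Q(z_j)^{1/2}\le CK_2^{-2}+K_2^2\,Q(z_j).$$

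Apply Eq. (14) between the scales $K_1\lambda$ and $K\lambda$, and sum over $j$. Since $\sum_jh_j\le|\Omega_{K_1\lambda}|\le C_*|\Omega_\lambda|/K_1$, we find

$$|\Omega_{K\lambda}|\le\frac{C|\Omega_\lambda|}{K_1K_2^2}+CK_2^2\sum_jh_jQ(z_j).\tag{17}$$

*Counting the states in between.* Equation (7) and $f(l,l)\le1$ imply

$$\|A\delta_l\|^2\le\Big[1-\frac{j_+(l+1)^2}{j_+(l)^2}\Big]+\Big[1-\frac{j_-(l-1)^2}{j_-(l)^2}\Big]\le2\ln\frac{j_+(l)\,j_-(l)}{j_+(l+1)\,j_-(l-1)}.$$

The sum over $1\le l\le2n$ telescopes to
$$2\ln\frac{f(0,1)\,f(2n,2n+1)}{f(0,2n+1)^2}\le4\,|\ln f(0,2n+1)|.$$
At any point $z_0=z_\lambda(E_0)$ we have $2n+1\le3\lambda=3\xi(z_0)$. Proposition 1(iii) and Hölder's inequality give

$$Q(z_0)\le C_rK^{1/r}.\tag{18}$$

*Summing the windows.* Take a second Vitali family, at scale $\lambda$, and let $I_0$ be a member with point $z_0=E_0+ih_0$. By Lemmas 2 and 3, every $E_j\in5I_0$ has
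$$h_j\le h_*:=\min\{1,CK_1^{-1-\nu}\}\,h_0.$$
The intervals of the first family are disjoint, and $P_{E+ih}$ increases with $h$. Therefore

$$\sum_{E_j\in5I_0}h_jP_{z_j}(x)\le C\int_{6I_0}P_{E+ih_*}(x)\,dE\le Ch_*P_{z_0}(x).$$

For the last step, the integral is at most $\pi h_*$ when $x\in12I_0$, and at most $Ch_0h_*^2/(x-E_0)^2$ otherwise. Integrate against $\mu_J$, use Eq. (18), and sum over $I_0$. Equation (17) becomes

$$\frac{K|\Omega_{K\lambda}|}{|\Omega_\lambda|}\le\frac C{K_2}+C_rK_2^{3+1/r}K_1^{1/r-\nu}.$$

Set $r=2/\nu$. Choosing first $K_2$ and then $K_1$ large makes the right side at most $1/(2C_*)$. ∎

Appendix B provides an integer $B\ge K$, depending only on $\beta$, with the following property. For almost every $a$ and all large $j$, at least $j/(3B^2)$ of the scales $B,B^2,\dots,B^j$ are $K$-resonant. Let $\mathcal N$ be the set of cosines of the exceptional $a$.

By Proposition 4 and Eq. (16), the quantity $\lambda|\Omega_\lambda|$ at least halves from each of these resonant scales to the next. Between them it grows by at most a factor $C_*$. With $\varepsilon=\ln2/(3B^2\ln B)$ we obtain

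$$|\Omega_\lambda|\lesssim\lambda^{-\kappa'},\qquad\kappa'=\begin{cases}1&\text{throughout region (1)},\\1+\varepsilon&\text{if }M/t_x\notin\mathcal N\text{ or }M/t_y\notin\mathcal N,\\2&\text{if }|M|=\min(t_x,t_y).\end{cases}\tag{19}$$

## V. Wave-packet spreading and transport exponents

### A. Moments in terms of the critical length

Put $h=1/T$. Let $I$ run over the intervals $[jh,(j+1)h)$ that meet $\Sigma$. Choose $E_I\in I\cap\Sigma$ and set $\xi_I=\xi(E_I+ih)$. We claim that, for $p>1$ and large $T$,

$$\langle|y|^p\rangle_T\asymp\sum_I\xi_I^{\,p-1}.\tag{20}$$

Let $W(l)=\mathbb E\|\langle0|A|l\rangle\|_{\rm HS}^2=W(-l)$, where $l$ labels cells. Parseval's identity gives

$$\langle|y|^p\rangle_T=\frac h\pi\int\frac{dE}{d^2}\sum_{l\ge1}l^pW(l),\qquad z=E+ih.$$

The off-diagonal blocks have rank one, so $\mathbb Ef(1,2n)^2=\sum_{l\ge n}(l-n+1)W(l)$ for $n\ge1$. Hence
$$\sum_{l\ge1}l^pW(l)\asymp\sum_{n\ge1}n^{p-2}\,\mathbb Ef(1,2n)^2.$$
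Proposition 1(i) bounds this by a constant times $\xi(z)^{p-1}$. If $L(z)\le1$, part (iii) and Jensen's inequality give $\mathbb Ef(1,2n)^2\ge c$ for $n\le\xi$, which is the matching lower bound.

For $E\in I$ we have $h\le d\le2h$ and $\xi(z)\asymp\xi_I$. Also $L(z)\le1$ for large $T$, by Eq. (12) and Harnack's inequality. Integrating over these intervals gives the lower bound in (20).

For the upper bound, assign each real $E$ to the interval $I$ containing its nearest spectral point. Equation (6), monotonicity in $h$, and Harnack's inequality give $\xi(z)\le C\xi_I$. Moreover $|z-E_I|\le2d$ and $h\int|z-E_I|^{-2}dE=\pi$. This proves (20).

### B. Upper bounds

Since $\sum_IP_{E_I+ih}\le C$, Eq. (11) gives $\sum_I1/\xi_I\le C$. For large $T$, any interval with $\xi_I\ge\lambda$ is contained in $\Omega_\lambda$. Equation (19) then gives

$$\#\{I:\lambda\le\xi_I<2\lambda\}\lesssim\min\{\lambda,\,T\lambda^{-\kappa'}\},\qquad\max_I\xi_I\lesssim T^{1/\kappa'}.\tag{21}$$

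Summing over dyadic $\lambda$ in Eq. (20) yields

$$\langle|y|^{1+\kappa'}\rangle_T\lesssim T\ln T,\qquad\text{and}\qquad\langle y^2\rangle_T\lesssim T^{2/(1+\kappa')}\ \text{ if }\kappa'>1.$$

The three values of $\kappa'$ give all the upper bounds of the theorem.

### C. Lower bounds

Equation (12) gives $\xi_I\gtrsim T^s$, which completes part (a).

At $\theta=a$ the chain splits into two half-chains. Let $\mu_\pm$ be their end-site spectral measures, which are probability measures on $\Sigma$. Divide Eq. (13) by $|b(\theta)|$, use Eq. (15), and let $\theta\to a$. This gives
$$\sqrt{\mathrm{Im}\,g_+\,\mathrm{Im}\,g_-}\lesssim\xi_I^\kappa\qquad\text{at }z=E_I+ih.$$
At the same point $\mathrm{Im}\,g_\pm\ge\mu_\pm(I)/(2h)$. Equation (20) and the Cauchy-Schwarz inequality then give

$$\langle|y|^{1+\kappa}\rangle_T\gtrsim T\sum_I\sqrt{\mu_+(I)\mu_-(I)}\ge T\int\sqrt{d\mu_+\,d\mu_-}.\tag{22}$$

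It remains to show that the overlap integral is positive in cases (c) and (d). We use the reflection $k\to1-k$, which maps $H_\theta$ to $H_{-\theta}$.

*The phase boundary.* In the chain with a double zero, $a$ is $0$ or $\pi$. The reflection gives $\mu_+=\mu_-$, so the overlap equals 1. Since the $\xi_I$ are the same for both chains, $\langle|y|^3\rangle_T\gtrsim T$. Equation (21) then gives
$$\sum_I\xi_I\ge\frac{\sum_I\xi_I^2}{\max_I\xi_I}\gtrsim T^{1/2}.$$
This completes part (c).

*Zero mass.* Here $a=\pi/2$ and $H_{\theta+\pi}=-(-1)^XH_\theta(-1)^X$. Together with the reflection, this shows that $\mu_+$ is the image of $\mu_-$ under $E\to-E$. We may therefore write $d\mu_\mp=(1\pm q)\,d\mu$, with an even measure $\mu$ and an odd function $q$.

At $M=0$, Eq. (3) has the form $H=t_xV_x+t_yV_y$ with $V_x^2=V_y^2=1$. Hence $V_x$ commutes with $H^2$, and
$$t_x(HV_x+V_xH)=H^2+t_x^2-t_y^2.$$
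At $\theta=\pi/2$ one has $V_x\delta_0=\delta_0$. Multiply the identity by an arbitrary bounded function of $H^2$ and take the expectation in $\delta_0$. The result is

$$2t_xE\,q(E)=E^2+t_x^2-t_y^2\qquad\mu\text{-almost everywhere}.$$

Thus $|q|=1$ at no more than four energies, up to a $\mu$-null set. No bond inside either half-chain vanishes, because $\beta$ is irrational, so $\mu$ has infinite support. It follows that $\int\sqrt{1-q^2}\,d\mu>0$. Equation (22) gives $\langle y^2\rangle_T\gtrsim T$, which completes part (d) and the proof of the theorem. ∎

## VI. Summary and outlook

The persistent critical phase of the magnetic QWZ model supports more than one transport law. At $m=-2$ a symmetry matches the two sides of each weak link, and the exponent is diffusive. On the phase boundary the two zeros of the hopping merge, and the third moment has exponent $1/3$. For almost every mass in between, the zeros pair up at a positive fraction of all scales. This pushes $\eta$ below $1/2$ by an amount bounded from below independently of the couplings, so $\eta$ is discontinuous at $m=-2$.

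The same estimates constrain the spectrum. Summing Eq. (21) over dyadic $\lambda$ bounds the upper box dimension of $\Sigma$ by $1/(1+\kappa')$. This is $1/2$ throughout the phase, less than $1/2$ for almost every coupling, and $1/3$ on the boundary.

Several questions remain. Our $\varepsilon$ is very small, and we have not determined the typical value of $\eta$. Part (b) covers almost every $t_x>1/2$ in the scan $m=-1.5$, $t_y=1$ of Ref. [2], but it does not decide whether every nonzero $M$ is subdiffusive. It also remains to remove the logarithms, to prove lower bounds at fixed $k_x$, and to treat fluxes with unbounded partial quotients.

## Appendix A: Two classical inequalities

*Weighted Hardy inequality* [16]. Let $x_k,y_k>0$, and put $S_k=\sum_{i\le k}x_i^2$ and $S'_k=\sum_{i\ge k}y_i^2$. If $S_kS'_k\le D^2$ for all $k$, then the matrix $x_ky_l\mathbf 1_{k\le l}$ has norm at most $2D$.

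Indeed, telescoping gives

$$\sum_{k\le l}\frac{x_k^2}{\sqrt{S_k}}\le2\sqrt{S_l}\le\frac{2D}{\sqrt{S'_l}},\qquad\sum_{l\ge k}\frac{y_l^2}{\sqrt{S'_l}}\le2\sqrt{S'_k}\le\frac{2D}{\sqrt{S_k}}.$$

This is the Schur test with weights $x_k/\sqrt{S_k}$ and $y_l/\sqrt{S'_l}$. Taking $x_k=\sqrt d\,|u_-(k)|$ and $y_l=\sqrt d\,|u_+(l+n)|$, and adding the transpose, gives Eq. (9).

*Subharmonic functions.* If $v\le0$ is subharmonic in $|\mathrm{Im}\,\zeta|<1$, then
$$\|v\|_{L^r[-D,D]}\le C(r,D)\,|v(0)|.$$

To see this, map the strip onto the unit disc, fixing $0$, so that the segment becomes a compact part of a diameter. By the Riesz representation, $-v$ is a positive superposition of Green functions and Poisson kernels. Each of these kernels has $L^r$ norm on the segment at most a constant times its value at $0$. For poles near or on the unit circle this follows from Harnack's inequality. For the other poles the norm is bounded, because the singularity is logarithmic, and the value at $0$ is bounded below. Minkowski's inequality finishes the proof.

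## Appendix B: Frequency of resonant scales

Choose an integer $B\ge2\pi K$ so large that, for every $j\ge1$, each interval of length $B^{1-j}$ contains a point $n\beta$ mod 1 with $1\le n\le B^j$. Bounded type makes this possible. Select one such point in every $B$-adic interval of that length.

Let $x=a/\pi$ be uniformly distributed in $[0,1]$. Its first $j-1$ digits in base $B$ determine a $B$-adic interval, and hence a selected point. Let $\mathcal E_j$ be the event that digits $j$ and $j+1$ of $x$ agree with those of the selected point. On $\mathcal E_j$,

$$\mathrm{dist}(2a-n\alpha,2\pi\mathbb Z)\le2\pi B^{-j-1}\le\frac1{KB^j},$$

so $B^j$ is $K$-resonant.

Given the first $j-1$ digits, $\mathcal E_j$ has probability $B^{-2}$. The events $\mathcal E_2,\mathcal E_4,\dots$ are therefore independent. By the strong law of large numbers, the resonant indices almost surely have lower density at least $1/(2B^2)$. This is the property used in Sec. IV B.
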